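\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\mult}{\mathrm{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bE}{\mathbb{E}}
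\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Injectivity and idempotent Schur multipliers]{Injectivity and idempotent Schur multipliers of Cartan pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $\M$ be a separably acting von Neumann algebra with a Cartan masa
  $\A$. We describe the normal $\A$-bimodule maps on $\M$ isometrically
  in terms of classical Schur multipliers. They all come from
  $\A\otimes_{\eh}\A$ if and only if $\M$ is of type~I, and they are all
  linear combinations of completely positive maps if and only if $\M$
  is injective. An idempotent one is such a combination precisely when
  it is a finite signed sum of contractive idempotents. Thus the
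  idempotent theorem for Schur multipliers holds on every injective
  $\M$; it fails for Cartan pairs in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A matrix $\phi$ indexed by $\bN\times\bN$ is a Schur multiplier if the
entrywise product $T\mapsto\phi*T$ leaves $\B(\ell^2)$ invariant. Three
facts describe the resulting maps. They are the bounded bimodule maps
over the diagonal masa~$\D$. By a theorem of Grothendieck
(see~\cite{pa}), they are given by the elements of the extended Haagerup
tensor product $\D\otimes_{\eh}\D$, and so are \emph{decomposable}, that
is, linear combinations of completely positive maps. Finally, the
idempotent ones are finite signed sums of contractive idempotents. The
last fact, which answers a question of Katavolos and Paulsen~\cite{kp},
was proved recently by Beke, Goh, Hatami, Jaffe and Naylor~\cite{bghjn}.

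Levene, Spronk, Todorov and Turowska~\cite{lstt} introduced the Schur
multipliers of a separably acting von Neumann algebra $\M$ with a Cartan
masa $\A$. These form an algebra $\fS(R)$ of functions on the
Feldman-Moore equivalence relation $R$ of the pair, and the main theorem
of~\cite{lstt} identifies them with the normal $\A$-bimodule maps on
$\M$. It is also shown there that the subalgebra $\fA(R)$ coming from
$\A\otimes_{\eh}\A$ is proper if the hyperfinite II$_1$ factor $\R$ is a
direct summand of $\M$, and that for $\M=\R$ it contains no non-trivial
idempotent of Toeplitz type.

Weaker forms of Grothendieck's theorem do survive. Pop and
Smith~\cite{ps} approximated the bimodule maps on $\R$ by maps coming
from $\A\otimes_{\eh}\A$. Renault~\cite{r} showed that the multipliers of
the Fourier algebra of an amenable measured groupoid lie in its
Fourier-Stieltjes algebra, which for the groupoid $R$ we denote by
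$\fB(R)$. For groups this property characterises amenability, by
theorems of Losert~\cite{lo} and Bo\.zejko~\cite{bo}. In a similar vein,
Haagerup~\cite{ha} proved that a von Neumann algebra is injective if all
completely bounded maps into it are decomposable.

In this paper we determine how far the classical facts extend, with no
restriction on the type of $\M$ or on the Feldman-Moore cocycle. We first
show, in Theorem~\ref{t_class}, that the norm of a Schur multiplier is
the essential supremum of the classical multiplier norms of its
restrictions to the classes of~$R$. This gives a positive answer
to~\cite[Question~6.7]{lstt}. The decomposable multipliers are the
elements of $\fB(R)$, and
\[ \fA(R)\subseteq\fB(R)\subseteq\fS(R). \]
Our main results are the following.
\begin{enumerate}
\item The first inclusion is an equality if and only if $\M$ is of
  type~I. This is also the exact condition for $\fA(R)=\fS(R)$, and for
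  normality to be redundant in the main theorem of~\cite{lstt}
  (Theorem~\ref{t_typeI}).
\item The second inclusion is an equality if and only if $\M$ is
  injective. This is also the exact condition for every Schur multiplier
  to be the weak* limit of a bounded net from $\A\otimes_{\eh}\A$
  (Theorem~\ref{t_inj}). The new part is the necessity of injectivity,
  which is a converse to the theorems of Renault and of Pop and Smith.
\item An integer-valued function belongs to $\fB(R)$ if and only if it is
  a finite signed sum of contractive idempotents, and then
  $2^{O(\gamma^4)}$ terms suffice, where $\gamma$ is its norm in $\fB(R)$.
  There is a parallel description of all the idempotents in $\fA(R)$
  (Theorem~\ref{t_idem}).
\end{enumerate}

The third result is the analogue for equivalence relations of the
Cohen-Host idempotent theorem~\cite{ho}. Together with the second, it
extends the theorem of~\cite{bghjn}, with a bound of the same form, from
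$\B(\ell^2)$ to all Cartan pairs with $\M$ injective. The extension is not
a matter of measurable selection: Example~\ref{ex_free} gives an
idempotent of norm at most~$2$ which decomposes on every class, but has
no measurable decomposition. We do not know whether every non-injective
$\M$ carries such an idempotent.

The geometric input for Theorem~\ref{t_idem} is the key lemma
of~\cite{bghjn}, and Carenini observed that this lemma can be used
equivariantly for groups (see~\cite[Section~4]{bghjn}). We use it to
attach a canonical family of building blocks to each class. The proof of
Theorem~\ref{t_inj} takes from~\cite{bo} the idea of testing on
Littlewood functions with random signs; such functions were studied on
groupoids in~\cite{r}. The non-normal maps needed in
Theorem~\ref{t_typeI} are due to Akemann and Sherman~\cite{as} and to
Popa and Vaes~\cite{pv}.

\section{Feldman-Moore relations and their multipliers}\label{s_prel}

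We fix the notation, following~\cite{fm1,fm2,lstt}. Every separably
acting Cartan pair $(\M,\A)$ arises as below from a standard probability
space $(X,\mu)$, a countable Borel equivalence relation $R$ on $X$ under
which $\mu$ is quasi-invariant, and a normalised $\mathbb T$-valued
$2$-cocycle $\sigma$ on~$R$. We write $[x]$ for the class of $x$ and
$\Delta$ for the diagonal. Saturated null subsets of $X$ will be
discarded without comment.

By~\cite[Theorem~1]{fm1} and its proof, $R$ is the orbit relation of a
countable group $\Gamma$ of Borel automorphisms, and is covered by the
graphs of countably many Borel involutions. We fix a partition of $R$
into symmetric Borel sets $G_1,G_2,\dots$, each contained in one of these
graphs.

The right counting measure $\nu$ and the modular function
$\delta\colon R\to(0,\infty)$ are determined by
\[
 \int_R h\,d\nu=\int_X\sum_{x\sim y}h(x,y)\,d\mu(y),\qquad
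 \int_R h\delta\,d\nu=\int_X\sum_{y\sim x}h(x,y)\,d\mu(x),
\]
and we have $\delta(x,y)\delta(y,z)=\delta(x,z)$. For a function $\phi$ on
$R$, let $\phi_y$ be its restriction to $[y]\times[y]$, viewed as a matrix.

Let $\Sigma_0=\Sigma_0(R)$ consist of the bounded Borel functions on $R$
having a uniformly bounded number of non-zero entries in each row and
column. Each $a\in\Sigma_0$ defines a decomposable operator $L(a)$ on
$L^2(R,\nu)=\int^\oplus\ell^2([y])\,d\mu(y)$, with fibres
\begin{equation}\label{e_fibre}
 L(a)_y=\big(a(x,z)\sigma(x,z,y)\big)_{x,z\in[y]}.
\end{equation}
These operators form a weak* dense $*$-subalgebra of $\M$, and the
functions supported on $\Delta$ give the masa $\A\cong L^\infty(X,\mu)$.
The symbol map $s(T)=T\chi_\Delta$ is a bijection from $\M$ onto a space
$\Sigma\subseteq L^2(R,\nu)\cap L^\infty(R,\nu)$. Its inverse extends $L$,
and~\eqref{e_fibre} holds for all $a\in\Sigma$. We write $\lambda$ in
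place of $L$ when the cocycle is trivial.

A function $\phi\in L^\infty(R,\nu)$ is a \emph{Schur multiplier} if
$\phi\Sigma\subseteq\Sigma$, the product being pointwise. We then put
$M(\phi)(T)=L(\phi\,s(T))$.

\begin{theorem}[{\cite[Theorem~4.11]{lstt}}]\label{t_lstt}
  The maps $M(\phi)$, with $\phi$ a Schur multiplier, are exactly the
  normal $\A$-bimodule maps on $\M$.
\end{theorem}

For a matrix $\psi$ indexed by a countable set, let $\|\psi\|_\mult$ be
its classical Schur multiplier norm. It is the supremum of the norms of
the finite submatrices. Grothendieck's theorem says that
$\|\psi\|_\mult\le c$ if and only if $\psi(x,y)=\ip{\eta_y}{\xi_x}$ for
some vectors $\xi_x,\eta_y\in\ell^2$ of norm at most $\sqrt c$.

A \emph{partial transversal} is a Borel set meeting each class at most
once, and $R$ is \emph{smooth} if $X$ is a countable union of partial
transversals. In that case there is a Borel \emph{selector}
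$\theta\colon X\to X$, that is, a map which is constant on classes and
satisfies $\theta(x)\sim x$. The partial transversals correspond to the
projections in $\A$ which are abelian in $\M$. Hence $\M$ is of type~I if
and only if $R$ is smooth; see~\cite[Theorem~4.1]{as}.

Let $[R]$ be the group of Borel automorphisms of $X$ with graph in $R$.
The relation $R$ is \emph{amenable} if it has an \emph{invariant mean}:
a positive unital map $P\colon L^\infty(R)\to L^\infty(X)$, linear over
the functions of the first coordinate, such that
$P(h^g)=P(h)\circ g^{-1}$ for $g\in[R]$, where $h^g(x,y)=h(g^{-1}x,y)$.

\begin{theorem}[Connes, Feldman and Weiss~\cite{cfw}]\label{t_cfw}
  The algebra $\M$ is injective if and only if $R$ is amenable, if and
  only if $R$ is, up to a null set, an increasing union of Borel
  equivalence relations with finite classes.
\end{theorem}

We will use the standard fact that $R$ is amenable whenever $X$ is a
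countable union of Borel sets to which it has amenable restrictions.

\section{Schur multipliers: a classwise characterisation}\label{s_class}

In this section we compute the norm of a Schur multiplier and identify
the decomposable ones. For $\phi\in L^\infty(R,\nu)$, set
\[ \|\phi\|_{\fS}=\esssup_{y\in X}\|\phi_y\|_\mult. \]

\begin{lemma}\label{l_test}
  Let $Y\subseteq X$ be Borel and let $g_1,\dots,g_n\in\Gamma$ be such
  that the sets $g_iY$ are pairwise disjoint. Given $B\in M_n$, define
  $a\in\Sigma_0$ by
  \[ a(g_iy,g_jy)=B_{ij}\,\overline{\sigma(g_iy,g_jy,y)},\qquad y\in Y, \]
  and $a=0$ elsewhere. If $\phi\in L^\infty(R,\nu)$, then, apart from a
  zero summand, $L(\phi a)_z$ is unitarily equivalent to
  $\bigoplus_{y\in Y\cap[z]}\big(B_{ij}\phi(g_iy,g_jy)\big)_{i,j}$.
\end{lemma}
\begin{proof}
  The cocycle identity gives
  \[ \overline{\sigma(x,x',y)}\,\sigma(x,x',z)
     =\sigma(x,y,z)\,\overline{\sigma(x',y,z)}. \]
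  By~\eqref{e_fibre}, the block of $L(\phi a)_z$ on $\{g_1y,\dots,g_ny\}$
  is therefore the conjugate of the stated matrix by the diagonal
  unitary with entries $\sigma(g_iy,y,z)$.
\end{proof}

\begin{theorem}\label{t_class}
  A function $\phi\in L^\infty(R,\nu)$ is a Schur multiplier if and only
  if $\|\phi\|_\fS<\infty$. In this case $\|M(\phi)\|=\|\phi\|_\fS$, and
  $M(\phi)$ is completely positive if and only if almost every $\phi_y$
  is positive semidefinite.
\end{theorem}
\begin{proof}
  Suppose that $c=\|\phi\|_\fS<\infty$. For $a\in\Sigma_0$ we have
  $L(\phi a)_y=\phi_y*L(a)_y$, so $\|L(\phi a)\|\le c\|L(a)\|$. Given
  $T\in\M$, Kaplansky's theorem provides $a_i\in\Sigma_0$ with
  $\|L(a_i)\|\le\|T\|$ and $L(a_i)\to T$ strongly. Then
  $\phi a_i\to\phi\,s(T)$ in $L^2(R,\nu)$. So any weak* cluster point of
  $(L(\phi a_i))$ is an element of $\M$ with symbol $\phi\,s(T)$ and norm
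  at most $c\|T\|$. Thus $\phi$ is a Schur multiplier and
  $\|M(\phi)\|\le c$.

  Now let $\phi$ be a Schur multiplier and let $c<\|\phi\|_\fS$. Since
  countably many tests determine $\|\phi_y\|_\mult$, there are
  $g_1,\dots,g_n\in\Gamma$, a contraction $B\in M_n$ and a non-null Borel
  set $Y$ such that, for $y\in Y$, the points $g_iy$ are distinct and
  $\|(B_{ij}\phi(g_iy,g_jy))\|>c$. After shrinking $Y$, the sets $g_iY$
  are disjoint. Lemma~\ref{l_test} gives $\|L(a)\|\le1$ and
  $\|L(\phi a)\|>c$. Hence $\|\phi\|_\fS\le\|M(\phi)\|<\infty$.

  Since $M(\phi)(T)_y=\phi_y*T_y$, the map $M(\phi)$ is completely
  positive if almost every $\phi_y$ is positive semidefinite. Otherwise
  we can choose $Y$ and $g_i$ as above so that $(\phi(g_iy,g_jy))$ is not
  positive semidefinite for $y\in Y$. Taking all $B_{ij}=1$, we obtain
  $L(a)\ge0$ and $L(\phi a)\not\ge0$.
\end{proof}

In particular, the Schur multipliers do not depend on $\sigma$. We denote
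the Banach algebra that they form by $\fS(R)$. The next result was proved
for $\M=\R$ in~\cite[Theorem~6.4]{lstt}, and the general case was left
open there.

\begin{corollary}
  We have $\Sigma\subseteq\fS(R)$, and
  $\|L(ab)\|\le\|L(a)\|\,\|L(b)\|$ for $a,b\in\Sigma$.
\end{corollary}
\begin{proof}
  Let $(e_x)$ be the standard basis of $\ell^2([y])$. Then
  $a(x,y)=\ip{a(\cdot,y)}{e_x}$, and $a(\cdot,y)=L(a)_ye_y$ has norm at
  most $\|L(a)\|$. So $\|a\|_\fS\le\|L(a)\|$.
\end{proof}

\begin{definition}
  A \emph{factorisation} of $\phi\in L^\infty(R,\nu)$ consists of a
  Hilbert space $K_C$ for each class $C$, and uniformly bounded vectors
  $\xi_x,\eta_x\in K_{[x]}$ for $x\in X$, such that
  \[ \phi(x,y)=\ip{\eta_y}{\xi_x},\qquad (x,y)\in R. \]
  Its \emph{bound} is $\sup_x\|\xi_x\|\,\sup_y\|\eta_y\|$. It is
  \emph{measurable} if $\ip{\xi_y}{\xi_x}$ and $\ip{\eta_y}{\eta_x}$ are
  Borel functions on $R$. It is \emph{global} if $K_C=\ell^2$ for all $C$
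  and $\xi,\eta\colon X\to\ell^2$ are Borel.

  Let $\fB(R)$ and $\fA(R)$ be the spaces of functions having a
  measurable and a global factorisation, respectively. Their norms
  $\|\cdot\|_\fB$ and $\|\cdot\|_\fA$ are the infima of the corresponding
  bounds.
\end{definition}

By Theorem~\ref{t_class}, $\fS(R)$ consists of the functions having some
factorisation, and the inclusions $\fA(R)\subseteq\fB(R)\subseteq\fS(R)$
are contractive. The elements of $\fA(R)$ are the restrictions to $R$ of
the functions $\sum_ia_i(x)b_i(y)$ with
$\sum_ia_i\otimes b_i\in\A\otimes_{\eh}\A$, as in~\cite[Section~5]{lstt}.
The space $\fB(R)$ is the Fourier-Stieltjes algebra of~\cite{r}.

\begin{lemma}\label{l_compact}
  The closed unit ball of $\fB(R)$ is weak* compact in $L^\infty(R,\nu)$.
\end{lemma}
\begin{proof}
  Put $\phi^*(x,y)=\overline{\phi(y,x)}$. Passing to Gram matrices, we see
  that $\phi$ has a measurable factorisation with bound at most $c$ if
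  and only if there are $p,q\in L^\infty(R,\nu)$, of norm at most $c$,
  such that
  \[ \begin{pmatrix}p_y&\phi_y\\ \phi^*_y&q_y\end{pmatrix} \]
  is positive semidefinite for almost every $y$. Positivity is expressed
  by countably many linear inequalities involving the maps
  $h\mapsto h(g\,\cdot\,,g'\,\cdot\,)$, $g,g'\in\Gamma$, which are weak*
  continuous from $L^\infty(R)$ to $L^\infty(X)$. So the triples
  $(p,q,\phi)$ form a weak* compact set. Project onto the last coordinate
  and intersect over $c>1$.
\end{proof}

The counterpart of the next statement for discrete groups is
in~\cite{ak}.

\begin{proposition}\label{p_dec}
  A Schur multiplier $\phi$ belongs to $\fB(R)$ if and only if $M(\phi)$
  is a linear combination of completely positive maps on $\M$.
\end{proposition}
\begin{proof}
  Given a measurable factorisation, we have
  $\phi=\frac14\sum_{k=0}^3i^k\psi_k$, where
  $\psi_k(x,y)=\ip{\eta_y+i^k\xi_y}{\eta_x+i^k\xi_x}$. Each $M(\psi_k)$ is
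  completely positive by Theorem~\ref{t_class}.

  Conversely, let $\Psi\colon\M\to\M$ be completely positive. For a
  finite family $\mathcal P=\{e_i\}$ of projections in $\A$ with sum $1$,
  the map $\Psi_{\mathcal P}(T)=\sum_{i,j}e_i\Psi(e_iTe_j)e_j$ is
  completely positive, of norm $\|\sum_ie_i\Psi(e_i)e_i\|\le\|\Psi\|$, and
  bimodular over the $e_i$. Its pointwise weak* limit, along a fixed
  ultrafilter cofinal for refinement, is a completely positive
  $\A$-bimodule map. So is the normal part $\widetilde\Psi$ of this
  limit. By Theorems~\ref{t_lstt} and~\ref{t_class},
  $\widetilde\Psi=M(\psi)$ with $\psi$ positive semidefinite on almost
  every class, and so $\psi\in\fB(R)$. The operation
  $\Psi\mapsto\widetilde\Psi$ extends linearly to decomposable maps and
  fixes those which are normal $\A$-bimodule maps. The claim follows.
\end{proof}

\section{Multipliers from the extended Haagerup tensor product}

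We now show that the strict inclusion of~\cite[Corollary~6.10]{lstt}
holds for every algebra which is not of type~I, and for no other.

\begin{lemma}\label{l_smooth}
  If $R$ is smooth, then every $\phi\in\fS(R)$ has a global factorisation
  with bound at most $\|\phi\|_\fS$.
\end{lemma}
\begin{proof}
  Let $\theta$ be a Borel selector, let $Y$ be its set of fixed points
  and let $c=\|\phi\|_\fS$. Consider the triples
  $(y,u,v)\in Y\times(\ell^2)^\Gamma\times(\ell^2)^\Gamma$ such that
  \[ \|u_g\|,\|v_g\|\le\sqrt c\quad\text{and}\quad
     \ip{v_h}{u_g}=\phi(gy,hy)\qquad(g,h\in\Gamma). \]
  They form a Borel set, whose sections over $Y$ are non-empty by
  Grothendieck's theorem. By the Jankov-von Neumann
  theorem~\cite[Theorem~18.1]{ke}, there is a Borel choice
  $y\mapsto(u(y),v(y))$ off a null set. Enumerate $\Gamma$, and put
  $\xi_x=u_g(\theta(x))$ and $\eta_x=v_g(\theta(x))$, where $g$ is the
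  first element with $g\theta(x)=x$.
\end{proof}

\begin{theorem}\label{t_typeI}
  The following are equivalent:
  \begin{enumerate}
  \item $\M$ is of type~I;
  \item $\fA(R)=\fS(R)$;
  \item $\fA(R)=\fB(R)$;
  \item $\chi_\Delta\in\fA(R)$;
  \item every bounded $\A$-bimodule map on $\M$ has the form $M(\phi)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Lemma~\ref{l_smooth} gives (1)$\Rightarrow$(2). The implications
  (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear, since
  $\chi_\Delta\in\fB(R)$.

  (4)$\Rightarrow$(1). Take a global factorisation of $\chi_\Delta$ with
  $\|\eta_y\|\le1$. If $x\sim x'$ and $x\ne x'$, then
  $\ip{\eta_x}{\xi_x-\xi_{x'}}=1$, so $\|\xi_x-\xi_{x'}\|\ge1$. Cover
  $\ell^2$ by countably many open balls of radius $1/2$. Their preimages
  under $\xi$ are partial transversals, so $R$ is smooth.

  (1)$\Rightarrow$(5). Partition $X$ into partial transversals $Y_n$, and
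  let $p_n=\chi_{Y_n}\in\A$, so that $p_n\M p_n\subseteq\A$. The set
  $R\cap(Y_n\times Y_k)$ is the graph of a partial bijection; let
  $V\in p_n\M p_k$ be the partial isometry whose symbol is its
  characteristic function. For $T\in\M$ we have $p_nTp_k=V(V^*Tp_k)$ and
  $V^*Tp_k\in\A$. If $\Phi$ is a bounded $\A$-bimodule map, then
  $p_n\Phi(T)p_k=\Phi(V)V^*Tp_k$, which is weak* continuous in $T$. The
  functionals $\omega(p_n\cdot p_k)$, $\omega\in\M_*$, span a norm dense
  subspace of $\M_*$. Hence $\Phi$ is normal, and Theorem~\ref{t_lstt}
  applies.

  (5)$\Rightarrow$(1). By~\cite[Theorem~3.3]{pv}, a von Neumann algebra
  with separable predual which is not of type~I has a non-normal
  conditional expectation onto each of its masas. Such an expectation is
  a bounded bimodule map.
\end{proof}

\section{Schur multipliers of injective von Neumann algebras}

Our aim is to construct, for any non-amenable $R$, functions which are
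small in $\fS(R)$ and large in $\fB(R)$. We start with a form of Kesten's
criterion. Call a Borel function $f$ on an equivalence relation
\emph{substochastic} if it is non-negative and symmetric, and its row
sums are at most~$1$.

\begin{lemma}\label{l_kesten}
  Let $S$ be a countable Borel equivalence relation preserving a
  probability measure $m$ on a standard Borel space $Z$, with counting
  measure $\nu_S$. Suppose that no restriction of $S$ to a non-null
  saturated set is amenable. Then for every $\eps>0$ there is a
  substochastic $F\in\Sigma_0(S)$ with $\int F\,d\nu_S\ge1/2$ and
  $\|\lambda(F)\|\le\eps$.
\end{lemma}
\begin{proof}
  Let $\C$ be the convex set of substochastic $F\in\Sigma_0(S)$ with
  $\int F\,d\nu_S\ge1/2$, and suppose that $\|\lambda(F)\|>\eps$ for all
  $F\in\C$. As $F$ is non-negative, this norm is the top of the spectrum
  of $\lambda(F)$. Separating $\lambda(\C)$ from the open convex set of
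  selfadjoint operators with spectrum in $(-\infty,\eps)$, we obtain a
  state $\omega$ on $\B(L^2(S))$ such that $\omega(\lambda(F))\ge\eps$ for
  $F\in\C$. Let $\rho$ be its GNS representation, with cyclic vector
  $\zeta$.

  For $g\in[S]$, let $u_g$ be the unitary $h\mapsto h^g$ on $L^2(S)$. The
  vector $\zeta_0$ of least norm in the closed convex hull of
  $\{\rho(u_g)\zeta\colon g\in[S]\}$ is fixed by every $\rho(u_g)$. If
  $U=\sum_it_iu_{g_i}$ is a convex combination and $m(Y)\ge1/2$, then
  $U^*\chi_YU\in\lambda(\C)$: its symbol is non-negative and symmetric,
  with row sums $\sum_it_i\chi_Y(g_iz)$ and integral $m(Y)$. Therefore the
  positive $[S]$-invariant functional
  $\omega_0(h)=\ip{\rho(h)\zeta_0}{\zeta_0}$ on $L^\infty(Z)$ satisfies
  \[ \omega_0(\chi_Y)\ge\eps\quad\text{whenever $m(Y)\ge1/2$}. \]
  A singular positive functional on $L^\infty(Z)$ vanishes on sets of
  measure arbitrarily close to $1$. So the normal part of $\omega_0$ is a
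  non-zero invariant measure $m_0$. It is equivalent to the restriction
  of $m$ to a non-null saturated set~$Z_0$.

  Since $m_0\le\omega_0$, the map $\rho(h)\zeta_0\mapsto h$ extends to a
  contraction $V$ from the closure of $\rho(L^\infty(Z))\zeta_0$ into
  $L^2(Z,m_0)$. It has dense range and intertwines the actions of
  $L^\infty(Z)$ and $[S]$. The polar part $W$ of $V^*$ is thus an
  isometric intertwiner. Let $h\in L^\infty(S)$ act on $L^2(S)$ by
  multiplication, and put $P(h)=W^*\rho(h)W$. This operator commutes with
  the masa $L^\infty(Z,m_0)$, and so belongs to it. As $u_ghu_g^*=h^g$,
  the map $P$ gives an invariant mean for the restriction of $S$ to
  $Z_0$, a contradiction.
\end{proof}

The next lemma removes the need for an invariant measure.

\begin{lemma}\label{l_maharam}
  Suppose that $R$ is not amenable. There is $\kappa>0$ such that, for
  every $\eps>0$, there is a substochastic function $f$ on $R$, supported
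  on finitely many of the sets $G_j$, with
  \[ \int_Rf\,d\nu\ge\kappa,\qquad \|\lambda(f)\|\le\eps,\qquad
     |\log\delta|\le1\text{ on the support of $f$}. \]
\end{lemma}
\begin{proof}
  Put $c=\log\delta$. The Maharam extension $\widetilde R$ is the
  equivalence relation on $X\times\bR$ consisting of the pairs
  $\big((x,t+c(x,y)),(y,t)\big)$ with $x\sim y$. It preserves the measure
  $dm=e^{-t}\,d\mu\,dt$. It is not amenable. Indeed, suppose that
  $\widetilde P$ is an invariant mean for it, and let $\tilde h$ be the
  lift of $h\in L^\infty(R)$. Then the weak* limit of
  $\frac1{2n}\int_{-n}^n\widetilde P(\tilde h)(\cdot,t)\,dt$ along a free
  ultrafilter defines an invariant mean for~$R$.

  The restrictions of $\widetilde R$ to the strips $X\times[n,n+1)$ are
  isomorphic by translation, so none of them is amenable. By exhaustion,
  there is a non-null set $Z\subseteq X\times[0,1)$ such that the
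  restriction $S$ of $\widetilde R$ to $Z$, with the normalised measure,
  satisfies the hypothesis of Lemma~\ref{l_kesten}. Given $\eps$, take $F$
  from that lemma, extend it by zero to $\widetilde R$, and define
  \[ f(x,y)=\int_\bR F\big((x,t+c(x,y)),(y,t)\big)\,dt. \]
  The integrand vanishes unless $t$ and $t+c(x,y)$ lie in $[0,1)$. It
  follows that $f$ is substochastic and vanishes where $|c|>1$, and, as
  $e^{-t}\le1$ on $Z$, that $\int f\,d\nu\ge m(Z)/2$.

  Fix $y$. The map $x\mapsto(x,t+c(x,y))$ identifies $[y]$ with the
  $\widetilde R$-class of $(y,t)$. Let $F^t$ be the resulting matrix of
  $F$ on $[y]$, so that $f_y=\int_\bR F^t\,dt$. It is supported on
  $I_t\times I_t$, where $I_t=\{x\colon 0\le t+c(x,y)<1\}$, and its operator
  norm is at most $\eps$ for almost every $(y,t)$. Each $x\in[y]$ lies in
  $I_t$ for $t$ in an interval of length one. So for
  $\alpha,\beta\in\ell^2([y])$ we have
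  \[ |\ip{f_y\alpha}{\beta}|\le
     \eps\int_\bR\|\chi_{I_t}\alpha\|\,\|\chi_{I_t}\beta\|\,dt
     \le\eps\|\alpha\|\,\|\beta\|. \]
  Finally, replace $f$ by $f\chi_{G_1\cup\dots\cup G_n}$ with $n$ large,
  and take $\kappa=m(Z)/4$.
\end{proof}

We need an upper bound for $\|\cdot\|_\fS$ and a lower bound for
$\|\cdot\|_\fB$.

\begin{lemma}\label{l_upper}
  Let $f$ be the matrix of a bounded operator on $\ell^2$. If
  $|\psi|^2\le f$ entrywise, then $\|\psi\|_\mult\le\|f\|^{1/2}$.
\end{lemma}
\begin{proof}
  For a contraction $T$ and unit vectors $\alpha,\beta$, the
  Cauchy-Schwarz inequality gives
  \[ |\ip{(\psi*T)\alpha}{\beta}|^2\le
     \sum_{x,y}f(x,y)|\alpha_y\beta_x|\;
     \sum_{x,y}|T_{xy}|^2|\alpha_y\beta_x|. \]
  The first sum is at most $\|f\|$. The second is at most $1$, because
  the row and column sums of $(|T_{xy}|^2)$ are at most $1$.
\end{proof}

In the rest of this section, $\Sigma_0$ carries the convolution product
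of the trivial cocycle, and $\omega_\mu$ is the state
$T\mapsto\ip{T\chi_\Delta}{\chi_\Delta}$.

\begin{lemma}\label{l_lower}\leavevmode
  \begin{enumerate}
  \item If $\psi$ has a measurable factorisation with bound $\gamma$, then
    there are a unital $*$-representation $\pi$ of $\Sigma_0$ on a
    separable Hilbert space, and vectors $\xi,\eta$ with
    $\|\xi\|\,\|\eta\|\le\gamma$, such that
    \[ \ip{\pi(b)\eta}{\xi}=\int_Rb\,\psi\,\delta^{1/2}\,d\nu,
       \qquad b\in\Sigma_0. \]
  \item If $a\in\Sigma_0$ is real and symmetric and
    $a\delta^{-1/2}\in\fB(R)$, then
    $\omega_\mu(|\lambda(a)|)\le\|a\delta^{-1/2}\|_\fB$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) We may assume that each $K_C$ is spanned by the vectors of the
  factorisation. The sections $x\mapsto\xi_{gx}$ and $x\mapsto\eta_{gx}$,
  $g\in\Gamma$, have Borel inner products, so they make
  $(K_{[x]})_{x\in X}$ into a measurable field. On its direct integral over
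  $(X,\mu)$, put
  \[ (\pi(b)\zeta)(x)=\sum_{y\sim x}b(x,y)\delta(x,y)^{-1/2}\zeta(y). \]
  Then
  $\ip{\pi(b)\zeta}{\zeta'}=\int_Rb(x,y)\ip{\zeta(y)}{\zeta'(x)}\,\delta^{1/2}d\nu$.
  By the Cauchy-Schwarz inequality, $\|\pi(b)\|$ is at most the supremum
  of the row and column sums of $|b|$. The map $\pi$ is multiplicative
  since $\delta$ is a cocycle, and it preserves adjoints since the
  measure $\delta^{1/2}\nu$ is symmetric. Take $\xi$ and $\eta$ to be the
  sections $x\mapsto\xi_x$ and $x\mapsto\eta_x$.

  (2) Apply (1) to $\psi=a\delta^{-1/2}$, and let $T=\lambda(a)$. For a
  real polynomial $q$, with $q(a)$ computed in $\Sigma_0$, we have
  \[ \ip{q(\pi(a))\eta}{\xi}=\int_Rq(a)\,a\,d\nu
     =\ip{q(T)\chi_\Delta}{T\chi_\Delta}=\omega_\mu(Tq(T)). \]
  On an interval containing the spectra of $T$ and $\pi(a)$, choose
  polynomials with $|q_n|\le1$ and $tq_n(t)\to|t|$ uniformly. This gives
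  $\omega_\mu(|T|)\le\gamma$.
\end{proof}

For nets which are bounded in $\fS(R)$, weak* convergence in
$L^\infty(R,\nu)$ is the same as pointwise weak* convergence of the maps
$M(\phi)$, as one sees by taking symbols. So conditions (2) and (3) below
are approximation properties of the kind obtained for $\R$ in~\cite{ps}.

\begin{theorem}\label{t_inj}
  The following are equivalent:
  \begin{enumerate}
  \item $\M$ is injective;
  \item the unit ball of $\fA(R)$ is weak* dense in the unit ball of
    $\fS(R)$;
  \item every element of $\fS(R)$ is the weak* limit of a bounded net in
    $\fA(R)$;
  \item $\fB(R)=\fS(R)$;
  \item every normal $\A$-bimodule map on $\M$ is decomposable.
  \end{enumerate}
  If these hold, then $\|\cdot\|_\fB=\|\cdot\|_\fS$.
\end{theorem}
\begin{proof}
  (1)$\Rightarrow$(2). By Theorem~\ref{t_cfw}, $R$ is an increasing union
  of Borel equivalence relations $R_n$ with finite classes. Let
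  $\|\phi\|_\fS\le1$. Since $\phi\chi_{R_n}\to\phi$ weak*, it suffices to
  approximate $\phi\chi_{R_n}$. The relation $R_n$ is smooth; let $\theta$
  be a Borel selector for it. Lemma~\ref{l_smooth} gives Borel maps
  $\xi,\eta$ from $X$ to the unit ball of $\ell^2$ with
  $\phi(x,y)=\ip{\eta_y}{\xi_x}$ on $R_n$. Take an increasing sequence of
  finite Borel partitions of $X$ which separates points, and let $e_k(x)$
  be the basis vector indexed by the cell of the $k$th partition
  containing $\theta(x)$. The functions
  \[ (x,y)\mapsto\ip{\eta_y\otimes e_k(y)}{\xi_x\otimes e_k(x)} \]
  lie in the unit ball of $\fA(R)$ and converge pointwise to
  $\phi\chi_{R_n}$.

  The implication (2)$\Rightarrow$(3) is trivial. Lemma~\ref{l_compact}
  gives (3)$\Rightarrow$(4), and shows that (2) implies the equality of
  norms. By Theorem~\ref{t_lstt} and Proposition~\ref{p_dec}, (4) and (5)
  are equivalent.

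  (4)$\Rightarrow$(1). By Lemma~\ref{l_compact}, the unit ball of $\fB(R)$
  is closed in the Banach space $\fS(R)$. So Baire's theorem gives a
  constant $K$ with $\|\cdot\|_\fB\le K\|\cdot\|_\fS$. Suppose that $R$ is
  not amenable, and let $\kappa$, $\eps$ and $f$ be as in
  Lemma~\ref{l_maharam}. For independent uniformly distributed signs
  $r=(r_j)$, define the finite sums
  \[ a_r=\sum_jr_j\chi_{G_j}\sqrt f,\qquad
     T_r=\lambda(a_r)=\sum_jr_jT_j,\quad\text{where }
     T_j=\lambda(\chi_{G_j}\sqrt f). \]
  We have $|a_r\delta^{-1/2}|^2\le ef$. Lemmas~\ref{l_upper}
  and~\ref{l_lower} now give
  \begin{equation}\label{e_first}
    \omega_\mu(|T_r|)\le K\|a_r\delta^{-1/2}\|_\fS\le K\sqrt{e\eps}
    \quad\text{for every $r$}.
  \end{equation}
  On the other hand, $\omega_\mu(T_r^2)=\int f\,d\nu\ge\kappa$. Each $T_j$
  is selfadjoint, and $\sum_jT_j^2\le1$, since this operator is
  multiplication by the row sums of $f$. Averaging over the signs,
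  \[ \bE\,T_r^4=\sum_{j,k}T_j^2T_k^2+\sum_{j,k}T_jT_k^2T_j
     +\sum_{j,k}T_jT_kT_jT_k-2\sum_jT_j^4. \]
  The first two sums have norm at most $1$. So does the third, by the
  inequality
  $\|\sum_iA_i^2\|^2\le\|\sum_iA_iA_i^*\|\,\|\sum_iA_i^*A_i\|$ applied to
  the operators $T_jT_k$. Thus $\bE\,\omega_\mu(T_r^4)\le3$. By
  H\"older's inequality and~\eqref{e_first},
  \[ \kappa^3\le\big(\bE\,\omega_\mu(T_r^2)\big)^3
     \le\big(\bE\,\omega_\mu(|T_r|)\big)^2\,\bE\,\omega_\mu(T_r^4)
     \le3eK^2\eps. \]
  As $\eps>0$ was arbitrary, this is a contradiction. So $R$ is amenable
  and $\M$ is injective.
\end{proof}

\section{Idempotent Schur multipliers}

The idempotents of $\fS(R)$ are characteristic functions. We first
identify the contractive ones.

\begin{definition}
  A set $E\subseteq R$ is \emph{blocky} if $(x,y')\in E$ whenever $(x,y)$,
  $(x',y)$ and $(x',y')$ lie in $E$. Equivalently, $E$ is a union of
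  rectangles, no two of which share a row or a column. We call $E$
  \emph{countably blocky} if $E=R\cap\bigcup_{j\in\bN}X_j\times Y_j$, where
  $(X_j)$ and $(Y_j)$ are each sequences of pairwise disjoint Borel sets.
\end{definition}

\begin{lemma}\label{l_blocky}
  For a Borel set $E\subseteq R$, we have $\|\chi_E\|_\fS\le1$ if and only
  if $E$ is blocky up to a null set. In this case $\|\chi_E\|_\fB\le1$. If
  $E$ is countably blocky, then $\|\chi_E\|_\fA\le1$.
\end{lemma}
\begin{proof}
  By Livshits~\cite{li}, a matrix of zeros and ones is a contractive
  Schur multiplier if and only if its support is blocky. This gives the
  first claim. If $E$ is blocky, let $K_C$ have an orthonormal basis
  indexed by the rectangles of $E$ in $C\times C$. Let $\xi_x$
  (respectively $\eta_y$) be the basis vector of the rectangle meeting
  row $x$ (respectively column $y$), or $0$ if there is none. This
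  factorisation is measurable; for instance, $\ip{\xi_{x'}}{\xi_x}$ is $1$
  if $(x,gx),(x',gx)\in E$ for some $g\in\Gamma$, and is $0$ otherwise. In
  the countably blocky case, use the $j$th basis vector of $\ell^2$ on
  $X_j$ and on $Y_j$.
\end{proof}

For the next two lemmas, fix a countable set $C$ and vectors
$(\xi_x)_{x\in C}$ in the unit ball of a real Hilbert space $K$. Let
$V(t,\eps)$ be the set of functions $f\colon C\to\bZ$ having a
\emph{witness}, by which we mean a vector $v\in K$ with
\[ \|v\|^2<t\quad\text{and}\quad \sup_{x\in C}|\ip{v}{\xi_x}-f(x)|<\eps. \]
The following is a version of the key lemma of~\cite{bghjn}. For
completeness we give its proof, which follows theirs.

\begin{lemma}\label{l_key}
  Let $t>0$, $0<\eps\le1/8$ and $\tau=\eps/(4\sqrt t+4)$. Suppose that
  $\F\subseteq V(t,\eps)$ is a finite set with $|\F|>\tau^{-16t}$, all of
  whose members are non-zero at the same point $x_0$. Then some $f\in\F$
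  is a sum of two elements of $V(t-1/8,3\eps)$.
\end{lemma}
\begin{proof}
  Choose a witness $v_f$ for each $f\in\F$. For
  $\emptyset\ne\G\subseteq\F$, let $z_\G$ be the vector of least norm in
  the convex hull of $\{v_f\colon f\in\G\}$. Choose $\G$ to maximise
  $|\G|\,\tau^{-16\|z_\G\|^2}$. Comparison with $\F$ shows that
  $|\G|\ge2$.

  Fix $x\in C$ and a sign, and let $\G'$ be the set of $f\in\G$ with
  $\pm\ip{v_f-z_\G}{\xi_x}>1/4$. If $\G'\ne\emptyset$, then
  \[ \|z_{\G'}\|^2\ge\|z_\G\|^2+\|z_{\G'}-z_\G\|^2\ge\|z_\G\|^2+1/16, \]
  and so $|\G'|\le\tau|\G|$ by maximality. Hence, with at most
  $2\tau|\G|$ exceptions, the integers $f(x)$, $f\in\G$, lie within $3/8$
  of $\ip{z_\G}{\xi_x}$. They therefore have a common value $g(x)$. Let $w$
  be the mean of the vectors $v_f$, $f\in\G$. As $|f(x)|\le\sqrt t+1$ for
  all $f\in\F$, we obtain
  \[ \sup_x|\ip{w}{\xi_x}-g(x)|<\eps+4\tau(\sqrt t+1)=2\eps. \]

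  Since $g(x_0)\ne0$, we have $\|w\|\ge3/4$. Similarly,
  $\|v_f-v_{f'}\|\ge3/4$ for $f\ne f'$. Writing $\bE$ for averages over
  $\G$, with $f$ and $f'$ independent, we get
  \[ \bE\|v_f\|^2-\|w\|^2=\bE\|v_f-w\|^2
     =\tfrac12\,\bE\|v_f-v_{f'}\|^2\ge\tfrac9{64}. \]
  Thus $\|w\|^2<t-1/8$, and $\|v_f-w\|^2<t-9/16$ for some $f\in\G$. The
  vectors $w$ and $v_f-w$ witness that $g$ and $f-g$ lie in
  $V(t-1/8,3\eps)$.
\end{proof}

Given $n\in\bN$, put $t_k=(k+4)/8$, $\eps_k=3^{-k}/8$ and
$V_k=V(t_k,\eps_k)$ for $0\le k\le n$, and define
\[ W=\bigcup_{k=1}^nV_k\setminus(V_{k-1}+V_{k-1}),\qquad
   N=n\Big(\frac{4\sqrt{t_n}+4}{\eps_n}\Big)^{16t_n}. \]
The point of this definition is that it involves no choices: $W$ is
determined by the Gram matrix of the vectors $\xi_x$.

\begin{lemma}\label{l_atoms}
  Every element of $V_n$ is a sum of at most $2^n$ elements of $W$. For
  each $x\in C$, at most $N$ elements of $W$ are non-zero at $x$.
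\end{lemma}
\begin{proof}
  We have $V_0=\{0\}$, since $\sqrt{1/2}+1/8<1$. An element of $V_k$ either
  lies in $W$ or is a sum of two elements of $V_{k-1}$, so the first
  claim follows by induction. For the second, apply Lemma~\ref{l_key}
  with $(t,\eps)=(t_k,\eps_k)$ to the finite subsets of
  $V_k\setminus(V_{k-1}+V_{k-1})$.
\end{proof}

\begin{theorem}\label{t_idem}
  There is an absolute constant $c_0$ with the following property. Let
  $\phi\in L^\infty(R,\nu)$ be integer-valued.
  \begin{enumerate}
  \item We have $\phi\in\fB(R)$ if and only if
    $\phi=\sum_{i=1}^\ell\pm\chi_{E_i}$ almost everywhere, for finitely
    many Borel blocky sets $E_i$. One can then take
    $\ell\le2^{c_0\|\phi\|_\fB^4}$.
  \item We have $\phi\in\fA(R)$ if and only if the same holds with
    countably blocky sets $E_i$. One can then take
    $\ell\le2^{c_0\|\phi\|_\fA^4}$.
  \end{enumerate}
\end{theorem}
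\begin{proof}
  In both parts, sufficiency follows from Lemma~\ref{l_blocky}.

  (1) Let $0\ne\phi\in\fB(R)$ and $\gamma=2\|\phi\|_\fB$, so that
  $\gamma\ge2$. Take a measurable factorisation with $\|\xi_x\|\le1$ and
  $\|\eta_y\|\le\gamma$. Passing to real parts of inner products and
  projecting the $\eta_y$, we may assume that $K_C$ is the closed real
  span of $\{\xi_x\colon x\in C\}$. Let $n=\lceil8\gamma^2\rceil$, and write
  $V_k(C)$ and $W(C)$ for the sets constructed above on the class $C$.
  The vector $\eta_y$ witnesses that $\phi(\cdot,y)\in V_n([y])$.

  We describe these sets in a Borel way. Enumerate the finitely supported
  functions $q_j\colon\Gamma\to\mathbb Q$, and put
  $v_j(y)=\sum_gq_j(g)\xi_{gy}$. For each $y$, these vectors are dense in
  $K_{[y]}$. The functions $y\mapsto\|v_j(y)\|$ and
  $(x,y)\mapsto\ip{v_j(y)}{\xi_x}$ are Borel on $X$ and $R$, respectively.
  Define $f_j^y\colon[y]\to\bZ$ by
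  \[ f_j^y(x)=\big\lfloor\ip{v_j(y)}{\xi_x}+\tfrac12\big\rfloor. \]
  Witnesses are defined by strict inequalities, so $V_k([y])$ consists
  exactly of those $f_j^y$ for which $v_j(y)$ is a witness. This is a
  Borel condition on $y$. So is any given linear relation among the
  functions $f_j^y$ and $\phi(\cdot,y)$, since it can be tested at the
  points $gy$, $g\in\Gamma$. Likewise, $f_i^x=f_j^y$ is a Borel condition
  on $(x,y)\in R$. Call $j$ \emph{basic at $y$} if $f_j^y\in W([y])$ and
  $f_j^y\ne f_i^y$ for all $i<j$. This involves only countably many
  conditions of the above kinds, so it too is Borel in $y$.

  For $x\in X$, list the indices $j$ which are basic at $x$ and satisfy
  $f_j^x(x)\ne0$ as $\alpha_1(x)<\alpha_2(x)<\cdots$. By
  Lemma~\ref{l_atoms}, there are at most $N$ of them. By the same lemma,
  for each $y$ there is a sequence $\beta_1(y),\beta_2(y),\dots$ of at
  most $2^n$ indices, all basic at $y$, with
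  \[ \phi(\cdot,y)=\sum_qf^y_{\beta_q(y)}. \]
  We take the first such sequence in a fixed enumeration of all finite
  sequences. Then $\alpha_p$ and $\beta_q$ are Borel functions, defined on
  Borel subsets of $X$.

  For positive integers $p\le N$, $q\le2^n$ and $k\le\sqrt{t_n}+1$, let
  $E^\pm_{p,q,k}$ be the set of $(x,y)\in R$ such that $\alpha_p(x)$ and
  $\beta_q(y)$ are defined,
  \[ f^x_{\alpha_p(x)}=f^y_{\beta_q(y)}\quad\text{and}\quad
     \pm f^x_{\alpha_p(x)}(x)\ge k. \]
  This set is Borel. It is blocky, because the first condition equates a
  function of $x$ with a function of $y$, and the second depends only on
  $x$. If $f^y_{\beta_q(y)}(x)\ne0$, then
  $f^y_{\beta_q(y)}=f^x_{\alpha_p(x)}$ for exactly one $p$, and otherwise
  for none. Therefore
  \[ \phi=\sum_{p,q,k}\big(\chi_{E^+_{p,q,k}}-\chi_{E^-_{p,q,k}}\big). \]
  The number of terms is at most
  $2^{n+1}N(\sqrt{t_n}+1)=2^{O(n^2)}=2^{O(\gamma^4)}$.

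  (2) Repeat the argument with a global factorisation, keeping
  $K_C=\ell^2$ and using a fixed dense sequence $(v_j)$ of $\ell^2$ in
  place of $(v_j(y))$. Now $f_j^x=f_j^y$ whenever $x\sim y$. As
  $\alpha_p(x)$ and $\beta_q(y)$ are basic, the first condition defining
  $E^\pm_{p,q,k}$ becomes $\alpha_p(x)=\beta_q(y)$. So these sets are
  countably blocky.
\end{proof}

\begin{corollary}\label{c_idem}
  Let $\Phi$ be an idempotent normal $\A$-bimodule map on $\M$. Then
  $\Phi$ is a finite signed sum of contractive idempotent normal
  $\A$-bimodule maps if and only if it is decomposable. If $\M$ is
  injective, then this is always the case, and $2^{c_0\|\Phi\|^4}$ terms
  suffice.
\end{corollary}
\begin{proof}
  By Theorem~\ref{t_lstt}, $\Phi=M(\chi_E)$ for a Borel set $E$. The first
  claim follows from Proposition~\ref{p_dec}, Lemma~\ref{l_blocky} and
  Theorem~\ref{t_idem}. If $\M$ is injective, then
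  $\|\chi_E\|_\fB=\|\Phi\|$ by Theorems~\ref{t_class} and~\ref{t_inj}.
\end{proof}

Injectivity cannot be omitted from the second claim. The following
example is modelled on Leinert's multipliers of free groups~\cite{le}.

\begin{example}\label{ex_free}
  Suppose that $R$ preserves $\mu$ and contains the orbit relation of a
  free action of the free group $\bF_\infty$ on generators
  $g_1,g_2,\dots$. Let
  \[ E=\{(g_ix,x)\colon x\in X,\ i\in\bN\}. \]
  On each class, $E$ is the set of edges of an oriented forest. Choose a
  root in each tree, and split the edges according to whether they point
  towards the root or away from it. Both parts are blocky, so
  $\|\chi_E\|_\fS\le2$.

  Suppose that $\chi_E\in\fB(R)$. Lemma~\ref{l_lower}(1), applied to the
  graphs of the group elements, gives a unitary representation $\pi$ of
  $\bF_\infty$ and vectors $\xi,\eta$ such that $\ip{\pi(g)\eta}{\xi}$ is
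  $1$ if $g$ is one of the $g_i$, and is $0$ otherwise. Let $T$ be a weak
  operator limit of a subsequence of $(\pi(g_i))$. Then
  $\ip{T\eta}{\xi}=1$. For $k\ge1$, the operator $T(T^*T)^k$ is an
  iterated limit of images of reduced words of length $2k+1$, so
  $\ip{T(T^*T)^k\eta}{\xi}=0$. This is impossible, since by the
  Weierstrass theorem $T$ lies in the norm closed span of these
  operators. Hence $\chi_E$ is an idempotent Schur multiplier which is
  not a finite linear combination of contractive idempotents.
\end{example}

By a theorem of Gaboriau and Lyons~\cite{gl}, the example applies to the
Bernoulli action of any countable non-amenable group $G$ on $[0,1]^G$. For
a general non-injective $\M$, Theorem~\ref{t_inj} provides a Schur
multiplier which is not decomposable, but our proof does not provide an
idempotent one.

\begin{question}
  If every idempotent Schur multiplier of $(\M,\A)$ is a finite signed
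  sum of contractive idempotents, must $\M$ be injective?
\end{question}

\end{document}
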